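# Five-loop renormalization of QCD with a reducible fermion representation of the gauge group: ghost and fermion anomalous dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give analytical five-loop results for a gauge theory with one coupling and any number of fermion representations, such as QCD with gluinos. The anomalous dimensions of the ghost field and of the ghost-gluon vertex are obtained completely, for an arbitrary gauge parameter. For the fermion mass, and for the fermion field and fermion-gluon vertex in Landau gauge, we obtain all terms with two or more closed fermion loops and part of the terms with one. The mass and the field each require fourteen numbers beyond the result for a single representation. We determine ten of them, and four remain open. The derivation rests on a relation between the fermion and ghost anomalous dimensions at the critical point in $D$ dimensions.

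## 1 Introduction

The scale dependence of the fields and masses of a gauge theory is governed by their anomalous dimensions. For fermions in one irreducible representation these are known to five loops [1–4], with the full gauge dependence given in [4]. QED with equal charges has recently been renormalized at six loops [5].

For a reducible representation, Zoller computed the four-loop $\beta$-function [6], and Chetyrkin and Zoller computed all remaining four-loop anomalous dimensions [7]. General renormalizable theories have been treated at four loops for gauge couplings and at three loops for Yukawa couplings and fermion masses [8]. We know of no five-loop ghost or fermion anomalous dimension for a reducible representation. These do not follow from [1–4] by substitution, since a factor $C_F$ there may belong to the external line or to any closed loop.

In this paper we separate most of these contributions. We use the critical-point method of [9], which was applied to QCD at large $n_f$ in [10, 11]. At leading order in $1/n_f$ the mass and Landau-gauge ghost anomalous dimensions are known to be proportional (see [10] and the summaries in [2, 3]). We extend this relation to every power of $n_f$, through first order in $C_A$. The extension contains one function that published results do not fix, and we calculate it directly.

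Section 2 contains the notation and the derivations. Section 3 gives the results and their checks.

## 2 Notation and definitions

### 2.1 QCD with several fermion representations

The gauge group is simple. There are $n_i$ Dirac flavours in representation $i$, with Casimir $C_i$ and trace normalization $T_i$; a Majorana fermion counts as $1/2$. The external fermion is in representation $r$. We define

$$S_k=\sum_i n_iT_iC_i^k,\qquad S_d=\sum_{i,j}n_in_j\,d_{ij},\qquad d_{RR'}=\frac{d_R^{abcd}d_{R'}^{abcd}}{N_A}.$$

The invariants $\tilde d_{ri}$ and $\tilde d_{rA}$ are normalized by the dimension of $r$ instead of $N_A$.

We use the $\overline{\rm MS}$ scheme with $D=4-2\varepsilon$, $\nu=1-\varepsilon$, $a=g^2/16\pi^2$ and gauge parameter $\lambda$. Landau gauge is $\lambda=0$. As in [7],

$$\mu^2\frac{da}{d\mu^2}=-\varepsilon a+\beta(a),\qquad G\equiv-\gamma=\mu^2\frac{d\ln Z}{d\mu^2}=\sum_n\gamma^{(n)}a^n .$$

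The labels $m,2,1,c,ccg,3$ refer to the mass, fermion field, fermion vertex, ghost field, ghost vertex and gluon field. The Slavnov–Taylor identities read

$$\beta/a=2\gamma_{ccg}-2\gamma_c-\gamma_3,\qquad \gamma_1=\gamma_2-\gamma_c+\gamma_{ccg}.\tag{2.1}$$

Two series serve as input:

$$b=\frac{\beta}{a},\qquad z=-\frac{4}{3C_A}\,G_c\Big|_{\lambda=0}.$$

Omitting terms with $C_A^2$ or an adjoint quartic tensor, they are [4, 6, 7]

$$\begin{aligned}
b={}&a\left(\tfrac43S_0-\tfrac{11}3C_A\right)+a^2\left(4S_1+\tfrac{20}3C_AS_0\right)\\
&+a^3\left(-2S_2-\tfrac{44}9S_0S_1+\tfrac{205}9C_AS_1-\tfrac{158}{27}C_AS_0^2\right)\\
&+a^4\Big[-46S_3+\left(\tfrac{304}{27}+\tfrac{128}9\zeta_3\right)S_0S_2-\left(\tfrac{184}3-64\zeta_3\right)S_1^2-\tfrac{1232}{243}S_0^2S_1+\left(\tfrac{704}9-\tfrac{512}3\zeta_3\right)S_d\\
&\qquad+\left(\tfrac{4204}{27}-\tfrac{352}9\zeta_3\right)C_AS_2-\left(\tfrac{17152}{243}+\tfrac{448}9\zeta_3\right)C_AS_0S_1-\tfrac{424}{243}C_AS_0^3\Big],
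\end{aligned}\tag{2.2}$$

$$\begin{aligned}
z={}&a+a^2\left(\tfrac{95}{36}C_A-\tfrac{10}9S_0\right)-a^3\left[(15-16\zeta_3)S_1+\tfrac{140}{81}S_0^2+\left(\tfrac{97}{81}+12\zeta_3\right)C_AS_0\right]\\
&+a^4\Big[\left(\tfrac{271}9+\tfrac{296}3\zeta_3-160\zeta_5\right)S_2+\left(\tfrac{460}{81}-\tfrac{160}3\zeta_3+32\zeta_4\right)S_0S_1-\left(\tfrac{664}{243}-\tfrac{128}{27}\zeta_3\right)S_0^3\\
&\qquad-\left(\tfrac{13171}{162}-\tfrac{352}3\zeta_3+88\zeta_4-80\zeta_5\right)C_AS_1+\left(\tfrac{2512}{243}+40\zeta_3-24\zeta_4\right)C_AS_0^2\Big].
\end{aligned}\tag{2.3}$$

### 2.2 Technicalities

#### 2.2.1 Gauge group factors at five loops

The colour graph of a five-loop two-point function has ten vertices. Closed fermion loops occur with both orientations, so symmetric tensors of odd rank drop out. The reduction of [12] then leaves two kinds of terms:

- monomials of degree five in $C_A$, $C_r$ and the $S_k$, where $S_k$ has degree $k+1$;
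- one quartic invariant times a factor of degree one, which may be the Casimir of a loop carrying the quartic tensor.

Their coefficients are pure numbers, or polynomials in $\lambda$. By (2.1) the same structures describe the vertices, since $\beta$ follows from the background-field propagator.

Every term of $\gamma_c$ and $\gamma_{ccg}$ contains $C_A$ or an adjoint quartic tensor. The only two such structures that coincide for a single representation are $C_AS_0S_2$ and $C_AS_1^2$.

In $\gamma_c$ these come from the one-loop diagram with a dressed gluon. The longitudinal part of the gluon is not dressed, so their coefficients do not depend on $\lambda$.

In $\gamma_{ccg}$ both are absent. The terms linear in $C_A$ come from the two one-loop diagrams with dressed gluon lines and a dressed three-gluon vertex. They vanish for $\lambda=0$ [13], so at least one line is longitudinal and undressed. If this line enters the three-gluon vertex, the Ward identity turns the vertex into a difference of two inverse propagators. One of them cancels the adjacent dressed line. The other carries the external momentum and multiplies a convergent integral. No $S_k$ remains in the divergence.

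For $\gamma_m$ and $\gamma_2$ the same enumeration gives fourteen independent combinations that vanish for a single representation. They are listed in Section 3.

#### 2.2.2 Open lines at the critical point

We work in Euclidean space with $\lambda=0$ and absorb $g$ into the gluon field. A renormalized Green function is a power series in $a$ with coefficients regular at $\varepsilon=0$. We may therefore substitute $\varepsilon=b(a)$.

The coupling then does not run, and the renormalization group equations make each propagator a pure power. The exponents are the $\overline{\rm MS}$ anomalous dimensions, and finite rescalings of the fields and the mass do not change them. Since $\gamma_{ccg}=0$, the gluon propagator is the transverse projector times

$$\mathcal D(k)=(4\pi)^{D/2}\,\Gamma(D/2)\,\frac{X}{(k^2)^{\nu}}\left(\frac{k^2}{\mu^2}\right)^{2\gamma_c},\qquad X=a+O(a^2).\tag{2.4}$$

We write the fermion and ghost propagators as one open line joined to full gluon propagators and one-particle-irreducible gluon vertices. These blocks contain all closed loops and are already renormalized. The remaining divergences are self-energy and vertex subgraphs of the line, which we subtract at fixed non-exceptional momenta. The integrals then converge at $\varepsilon=0$, so the substitution $\varepsilon=b$ can be made under the integral sign.

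We normalize the ghost dressing function to one at $q^2=\mu^2$. No free vertex constant then remains. The ghost vertex is fixed by Taylor's theorem [13]. The fermion vertex is fixed by its Slavnov–Taylor identity, which involves only the propagators and the fermion-ghost kernel, and this kernel is finite in Landau gauge.

It follows that **$G_m$, $G_2$ and $G_c$ depend on the closed loops only through $\varepsilon=b$ and the gluon blocks.**

Each factor $C_A$ uses two structure constants. A connected block with three legs is proportional to $f^{abc}$, and its contraction with the line costs one $C_A$. A connected block with four or more legs gives a quartic invariant or at least $C_A^2$. Through first order in $C_A$ we thus need only (2.4) and the three-gluon vertex at order $C_A^0$.

The five-loop structure $C_rS_d$ is also covered. Its two closed loops use eight of the ten vertices, so it arises only within the gluon propagator.

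For a single gluon, the coefficients of $\int dk^2/k^2$ multiplying $m$, $i\gamma\cdot q$ and $q^2$ in the inverse fermion and ghost propagators are

$$(D-1)C_rX,\qquad (D-1)\left(1-\tfrac4D\right)C_rX,\qquad -\left(1-\tfrac1D\right)C_AX.$$

The first minus the second contributes to $G_m$, the second to $G_2$, and the third to $G_c$. Hence, at order $C_A^0$ and first order in $C_r$,

$$z=\frac{2(2\nu+1)}{3(\nu+1)}X,\qquad G_m=3C_rz,\qquad G_2=-\tfrac32\varepsilon\,C_rz.\tag{2.5}$$

#### 2.2.3 The three-gluon vertex

At order $C_A^0$ the corrections to the gluon two- and three-point functions consist of one fermion loop with any number of internal gluons (2.4). Loop $i$ contributes $n_iT_ic_i\Pi$ to the inverse propagator and $if^{abc}n_iT_i\Lambda_i$ to the vertex. Here

$$\Pi(k)=\frac{8\,\Gamma(\varepsilon)\Gamma(\nu+1)^2}{(4\pi)^{\nu+1}\Gamma(2\nu+2)}\,(k^2)^\nu$$

is the free loop, and $c_i$ and $\Lambda_i$ depend on $C_iX$ and $\varepsilon$.

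By the Ward identity, the local terms of the two functions have a common coefficient. This coefficient vanishes at the critical point, because both $\mathcal D^{-1}$ and $\Pi$ are proportional to $(k^2)^\nu$. Thus $\sum_in_iT_ic_i=1/(\mathcal D\Pi)$.

In position space each internal gluon equals the conformal propagator $(\delta_{\mu\nu}-2x_\mu x_\nu/x^2)/x^2$ times a constant, up to gradients that decouple from the conserved current. Its strength is not renormalized. So $\Lambda_i$ is a conformal correlator of three conserved currents, as in non-local QED [14].

Such parity-even correlators proportional to $f^{abc}$ form a two-dimensional space [15]; for the three-gluon vertex this was exploited in [16]. As a basis we take the free loop $V_F$ and a transverse structure $V$:

$$\Lambda_i=c_i\left[V_F+(1-B_i)V\right].$$

The full vertex is therefore

$$\frac{V_F}{\mathcal D\Pi}+\Xi\,V,\qquad \Xi=\sum_in_iT_ic_i(1-B_i).\tag{2.6}$$

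The first term is $1/X$ times a universal function that is regular at $\varepsilon=0$.

We fix $B_i$ from the operator product of two currents, as in Crewther's argument [17]. Consider the $f^{abc}$ part of their forward matrix element for a fermion with $p^2=0$. To first order in $p$, the Ward identity allows only

$$T_{\mu\nu}=\frac2{q^2}\left[p_\mu q_\nu+p_\nu q_\mu-\delta_{\mu\nu}\,p\!\cdot\!q+(1-B_i)\left(\delta_{\mu\nu}-\frac{q_\mu q_\nu}{q^2}\right)p\!\cdot\!q\right].$$

This identifies $B_i$ as the coefficient function of the unpolarized Bjorken sum rule.

For gluon momenta $p_j$ and transverse polarizations $e_j$, define $s_j=p_j^2$, $Y_3=(e_1\!\cdot\!e_2)(p_1\!\cdot\!e_3)$ with cyclic $Y_1,Y_2$, and $Y=Y_1+Y_2+Y_3$. The matrix element of the current is $2p_\sigma$. Hence the leading non-analytic term of $\Lambda_i$ as $p_3\to0$ is $-B_ic_iY_3\Pi(p_3)/s_1$, and $V$ is normalized by

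$$V\;\to\;Y_3\,\Pi(p_3)/s_1.\tag{2.7}$$

With one internal gluon, only the diagram in which the gluon spans both currents contributes to $p^\mu p^\nu T_{\mu\nu}$:

$$-2(1-B_i)\frac{(p\cdot q)^3}{q^4}=-16\nu C_i\int\!\frac{d^Dl}{(2\pi)^D}\,\mathcal D(l)\,\frac{(p\cdot l)^2\;p\cdot(l+q)}{l^4\,(l+q)^2}.$$

The integral equals $X(p\cdot q)^3/[(\nu+1)^2q^4]$. So $1-B_i=8\nu C_iX/(\nu+1)^2$ at this order.

With two internal gluons we need only $D=4$. There $c_i=1+3C_iX+\dots$ and $B_i=1-2C_iX+11C_i^2X^2+\dots$ [18]. Using (2.5),

$$\Xi=2\left(1+\tfrac16b\right)S_1z-5S_2z^2+O(a^3).\tag{2.8}$$

By Section 2.2.2 and (2.6), the three exponents are universal series in $X$ and $\varepsilon$, linear in $\Xi$ at order $C_A$. Eliminating $X$ in favour of $z$ gives our central relation, for $G=G_m$ or $G_2$:

$$\boxed{\,G=\sum_{n\ge1}(C_rz)^n\Big\{h_n(b)+C_Az\big[\,j_n(b)+z\,\Xi\;l_n(b)\big]\Big\}\,}\tag{2.9}$$

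It holds up to terms with $C_A^2$ or with quartic invariants other than $S_d$. The power series $h_n,j_n,l_n$ differ for the mass and the field, but they do not depend on the group or on the fermion content.

#### 2.2.4 Calculation of $l_1$

The structure $V$ is the $F^3$ vertex in anti-de Sitter space [19]. Let $\phi_j=2^{1-\nu}(|p_j|y)^\nu K_\nu(|p_j|y)/\Gamma(\nu)$, with a prime denoting $\partial_y$, and let $\omega=(e_1\!\cdot\!p_2)(e_2\!\cdot\!p_3)(e_3\!\cdot\!p_1)$. Then

$$V=\kappa\int_0^\infty\!dy\,y^{5-D}E,\qquad E=\phi_1\phi_2\phi_3\Big(2\omega+\sum_js_jY_j\Big)+\sum_{\rm cyc}\phi_1'\phi_2'\phi_3\,(Y-Y_3).$$

The non-analytic term of $\phi_3$ is $\Gamma(-\nu)(|p_3|y/2)^{2\nu}/\Gamma(\nu)$, and $\int_0^\infty y\,\phi_1^2\,dy=2\nu^2/[(2\nu+1)s_1]$. Condition (2.7) therefore gives

$$\kappa=\frac{4^\nu\,\Gamma(\nu)^3}{(4\pi)^{\nu+1}\Gamma(2\nu+1)}.$$

Attach gluons $1,2,3$ to the open line in this order and expand in $m$ and $q$. The kernels multiplying $m$, $i\gamma\cdot q$ and $q^2$ are

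$$K_m=-\frac{Y+Y_2}{s_1s_3},\qquad K_2=\left(\frac4D-1\right)\frac{Y+Y_2}{s_1s_3},\qquad K_c=\frac{Y_2}{D\,s_1s_3}.$$

The differences $G_m-3C_rz$ and $G_2+\frac32\varepsilon C_rz$ involve the combinations

$$K_m-K_2+4K_c=-\frac4D\frac{Y}{s_1s_3},\qquad K_2-2\varepsilon K_c=\frac{2\varepsilon}{D}\frac{Y}{s_1s_3}.$$

So $l_1$ for the field is $-\varepsilon/2$ times $l_1$ for the mass.

The colour factor is $if^{abc}T^aT^bT^c=-\frac12C_AC_r$, and the scale integral is $\int dy/y=\frac12\int dk^2/k^2$. For the mass this gives

$$z^3l_1=\frac\kappa D\int\!\frac{d^Dp_1\,d^Dp_2}{(2\pi)^{2D}}\;\mathcal D_1\mathcal D_2\mathcal D_3\sum_{\rm pol}\frac{YE}{s_1s_3}\bigg|_{y=1}.\tag{2.10}$$

To do the polarization sums, split each $e_j$ into one direction in the plane of the momenta and $2\nu$ orthogonal directions. With $\mathcal G=s_1s_2-(p_1\!\cdot\!p_2)^2$ and $s=s_1+s_2+s_3$,

$$\sum_{\rm pol}Y\Big(2\omega+\sum_js_jY_j\Big)=6\nu\,\mathcal G,\qquad \sum_{\rm pol}Y(Y-Y_3)=\mathcal G\,\frac{s/2+2\nu(s_1+s_2)}{s_1s_2}.$$

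Using the permutation symmetry of the integral, we may replace the sum in (2.10) by

$$\frac{\mathcal G\,s}{s_1s_2s_3}\left[2\nu\,\phi_1\phi_2\phi_3+\frac{s/2+2\nu(s_1+s_2)}{s_1s_2}\,\phi_1'\phi_2'\phi_3\right].\tag{2.11}$$

We evaluate this in position space, with $t=x^2$. For radial functions $\tilde f_j$ with Fourier transforms $f_j(t)$, put $\hat f_j=-df_j/dt$. One integration by parts gives

$$\int\!\frac{d^Dp_1\,d^Dp_2}{(2\pi)^{2D}}\,\mathcal G\,\tilde f_1\tilde f_2\tilde f_3=\frac{8(D-1)\pi^{D/2}}{\Gamma(D/2)}\,\langle\hat f_1\hat f_2\hat f_3\rangle,\qquad\langle f\rangle=\int_0^\infty\!dt\,t^{\nu+1}f.$$

The Fourier transform of $\mathcal D\phi$ is $4\nu X/(t+y^2)$. In units of $4\nu X$, and with $w=1/(1+t)$, the hatted functions for $\mathcal D\phi$ and $\mathcal D\phi'$ are $w^2$ and $-4w^3$. Multiplication by $s_j$ acts on them as $L=-4t\partial_t^2-4(\nu+2)\partial_t$.

Define $\chi(t)=t^{-\nu-1}\int_0^tdt'\,t'^\nu w(t')^2$, so that $t\,\partial_t\chi+(\nu+1)\chi=w^2$. Differentiation verifies

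$$L^{-1}w^3=\frac\chi8,\qquad L^{-2}w^3=\frac{\chi}{32\nu w},\qquad L^{-1}w^2=\frac{w-\chi}{4\nu},\qquad Lw^2=8(\nu-1)w^3+24w^4.$$

Expression (2.11) then turns into

$$\begin{aligned}
&6\nu w^2(L^{-1}w^2)^2+16(4\nu+1)\left[w^3L^{-2}w^3+(L^{-1}w^3)^2\right]L^{-1}w^2\\
&\quad+32(2\nu+1)\,w^2(L^{-1}w^3)(L^{-2}w^3)+8(L^{-2}w^3)^2Lw^2=\frac{P}{16\nu^2},
\end{aligned}$$

where

$$P=6\nu w^4+(2-4\nu)w^3\chi+(1-2\nu)w^2\chi^2+(8\nu^2+4\nu-1)w\chi^2-\nu(4\nu+1)\chi^3.$$

All integrals converge, so there are no subdivergences. With $N=\Gamma(\nu)\Gamma(2-\nu)$, integration by parts gives

$$\langle w^4\rangle=\frac{\nu(\nu+1)}6N,\qquad\langle w^3\chi\rangle=\frac{\nu(2-\nu)}{12}N,\qquad\langle\chi^3\rangle=\frac{3\langle w^2\chi^2\rangle}{2\nu+1},$$

$$\langle w^2\chi^2\rangle=(\nu+1)\langle w\chi^2\rangle-2\langle w^3\chi\rangle,\qquad\langle w\chi^2\rangle=\frac{3\nu+2}2N-\nu^2M.$$

The one remaining integral is

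$$M=\int_0^\infty\frac{dt\;t^{-\nu}}{1+t}\left(\int_0^t\frac{dt'\,t'^{\nu-1}}{1+t'}\right)^2.$$

Setting $t=\rho/(1-\rho)$ and $\ell=-\ln(1-\rho)$, we find up to $O(\varepsilon^2)$

$$M=\int_0^1\frac{d\rho}\rho\left[\ell^2+\varepsilon\left(2\ell\,{\rm Li}_2(\rho)-\ell^2\ln\rho\right)\right]=2\zeta_3+3\zeta_4\varepsilon.$$

Altogether $\langle P\rangle=\nu^2[(2\nu-1)N+3\nu^2M]/(2\nu+1)$. Collecting the prefactors and using (2.5), we obtain for the mass

$$l_1=\frac{4\,\Gamma(\nu+1)^2}{(\nu+1)\Gamma(2\nu+1)}\left[(2\nu-1)N+3\nu^2M\right]\frac{X^3}{z^3}=1+6\zeta_3+9\zeta_4\varepsilon+O(\varepsilon^2).\tag{2.12}$$

#### 2.2.5 The $S_1^2$ term of the ghost field

Here we keep only $S_0$ and $S_1$, and use the loop-function technique of [20]. Rescaling the coupling by a factor $1+O(\varepsilon)$ leaves the RG functions unchanged. We choose this factor so that the one-loop polarization is exactly $b_0/\varepsilon$, with $b_0=\frac43S_0$.

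Let $\alpha$ be the bare coupling times $(k^2)^{-\varepsilon}$, and let $A$ be the dressed coupling. The loop with one internal gluon is linear in $A$ and has only an overall divergence. It maps $\alpha^n$ to $\alpha^nf_{n+1}/[(n+1)\varepsilon]$, where $f_n=F(\varepsilon,n\varepsilon)$ and

$$F(\varepsilon,u)=4+F_{10}\varepsilon+F_{01}u+F_{20}\varepsilon^2+F_{11}\varepsilon u+F_{02}u^2+\dots$$

To the order needed,

$$\frac1A=\frac1\alpha+\frac{b_0}\varepsilon+S_1\left[\frac{\alpha f_2}{2\varepsilon}-\frac{b_0\alpha^2f_3}{3\varepsilon^2}+\frac{b_0^2\alpha^3f_4}{4\varepsilon^3}\right]-S_1^2\,\frac{\alpha^3f_2f_4}{8\varepsilon^2}.$$

Minimal subtraction gives

$$b=b_0a+S_1a^2\left(4+\tfrac12F_{10}b_0a+\tfrac13F_{20}b_0^2a^2\right)-4F_{01}S_1^2a^4.$$

Comparison with (2.2) fixes $F_{10}=-\frac{22}3$, $F_{20}=-\frac{77}9$ and $F_{01}=\frac{46}3-16\zeta_3$. Broadhurst's result [20],

$$F(0,u)=4\left[1+\left(\tfrac{23}6-4\zeta_3\right)u+(9-6\zeta_3)u^2+\dots\right],$$

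confirms $F_{01}$ and gives $F_{02}=36-24\zeta_3$.

Let $x$ be the value of $A$ at $k^2=\mu^2$ and $\varepsilon=b$, and put $F_n=F_{10}+nF_{01}$. The finite parts give, for the structures $S_1$, $S_0S_1$ and $S_1^2$,

$$\begin{aligned}\frac ax=1&+S_1a^2\left[\tfrac12F_2+\tfrac12b\,(F_{20}+2F_{11}+4F_{02})+b_0a\left(\tfrac16F_{20}-F_{02}\right)\right]\\&-S_1^2a^4\left[F_{11}+6F_{02}+\tfrac18F_2F_4\right].\end{aligned}$$

By (2.5), $z=x\,g(b)$ with a universal function $g$. The pure $S_0$ terms of (2.3) give $g=1-\frac56\varepsilon-\frac{35}{36}\varepsilon^2+\dots$. The $S_1$ term of (2.3) is then reproduced, and the $S_0S_1$ term fixes

$$F_{11}=-\tfrac{266}9+\tfrac{152}3\zeta_3-24\zeta_4.$$

With $F_2=\frac{70}3-32\zeta_3$ and $F_4=54-64\zeta_3$, the coefficient of $S_1^2a^5$ in $z$ is

$$\begin{aligned}&\tfrac14F_2^2+\tfrac18F_2F_4-2F_{20}-3F_{11}-2F_{02}+\tfrac56(4F_{01}+2F_2)-\tfrac{140}9\\&\qquad=\tfrac{2411}6-\tfrac{2960}3\zeta_3+512\zeta_3^2+72\zeta_4.\end{aligned}\tag{2.13}$$

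All other five-loop terms of $z$ now follow from eq. (3.14) of [4]. In particular, the coefficient of $a^5$ in $3z$ contains

$$\begin{aligned}
S_0S_2\ \text{and}\ S_1^2\ \text{(sum)}:&\quad\tfrac{53927}{54}-\tfrac{30352}9\zeta_3+896\zeta_3^2+792\zeta_4+\tfrac{8000}3\zeta_5-1600\zeta_6,\\
C_AS_2:&\quad-\tfrac{3119}{27}+\tfrac{27419}9\zeta_3+1760\zeta_3^2-1584\zeta_4-\tfrac{8260}3\zeta_5+4400\zeta_6-6720\zeta_7,\\
C_AS_0S_1:&\quad\tfrac{109520}{243}+\tfrac{3904}9\zeta_3-1856\zeta_3^2+1904\zeta_4-2272\zeta_5+800\zeta_6.
\end{aligned}$$

#### 2.2.6 Matching to lower orders

The function $h_1$ is given by (2.5). The required coefficients of $h_2$, $h_3$ and $j_1$ follow by matching (2.9) to the terms $C_r^2S_0^k$, $C_r^3S_0^k$ and $C_AC_rS_0^k$ through four loops. We take these from [7], and from [4] for the Landau-gauge terms with $C_A$.

| | mass | field |
|---|---|---|
| $h_1$ | $3$ | $-\frac32\varepsilon$ |
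| $h_2$ | $\frac32+\frac74\varepsilon+\frac{37}{24}\varepsilon^2$ | $-\frac32+\frac{17}4\varepsilon-\frac{13}{24}\varepsilon^2$ |
| $h_3$ | $\frac{129}2+(52+156\zeta_3)\varepsilon$ | $\frac32-(26+12\zeta_3)\varepsilon$ |
| $j_1$ | $\frac{33}4+(1-9\zeta_3)\varepsilon+\left(\frac{185}{48}+\frac{15}2\zeta_3-\frac{27}2\zeta_4\right)\varepsilon^2$ | $\frac34-\frac{53}8\varepsilon+\left(\frac{49}{48}+\frac92\zeta_3\right)\varepsilon^2$ |
| $l_1$ | $1+6\zeta_3+9\zeta_4\varepsilon$ | $-\frac12(1+6\zeta_3)\varepsilon$ |

For a series $v=v_0+v_1\varepsilon+v_2\varepsilon^2+\dots$, eqs. (2.2) and (2.3) give the following coefficients:

$$\begin{aligned}
[z^2v(b)]_{S_1a^4}&=-(30-32\zeta_3)v_0+4v_1,\\
[z^3v(b)]_{S_1a^5}&=-(45-48\zeta_3)v_0+4v_1,\\
[z^2v(b)]_{S_2a^5}&=\left(\tfrac{542}9+\tfrac{592}3\zeta_3-320\zeta_5\right)v_0-2v_1,\\
[z^2v(b)]_{S_0S_1a^5}&=\left(\tfrac{3620}{81}-\tfrac{1280}9\zeta_3+64\zeta_4\right)v_0-\left(\tfrac{484}9-\tfrac{128}3\zeta_3\right)v_1+\tfrac{32}3v_2.
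\end{aligned}$$

The term $\Xi z^3l_1$ contributes to the mass

$$(2+12\zeta_3)S_1a^4-\left[(5+30\zeta_3)S_2+\left(\tfrac{76}9+\tfrac{152}3\zeta_3-24\zeta_4\right)S_0S_1\right]a^5,$$

and to the field $-\left(\frac43+8\zeta_3\right)S_0S_1a^5$. Inserting these expressions into (2.9) gives the fermionic results below.

## 3 Results

We begin with the ghost sector. Let $\bar\gamma^{(5)}(\lambda)$ be the single-representation coefficient of [4] after the replacements

$$C_F^k(n_fT_F)^p\to S_kS_0^{p-1},\qquad n_fC_F^k\,d_{FA}\to\sum_in_iC_i^k\,d_{iA},\qquad n_f^2\,d_{FF}\to S_d.$$

Section 2.2.1 and (2.13) give, for any reducible representation and any $\lambda$,

$$\gamma_c^{(5)}=\bar\gamma_c^{(5)}(\lambda)+C_A\left(S_0S_2-S_1^2\right)\left(\tfrac{2411}8-740\zeta_3+384\zeta_3^2+54\zeta_4\right),\tag{3.1}$$

$$\gamma_{ccg}^{(5)}=\bar\gamma_{ccg}^{(5)}(\lambda).\tag{3.2}$$

For QCD with $n_{\tilde g}$ gluinos, $S_0S_2-S_1^2=\frac12n_fn_{\tilde g}T_FC_A(C_A-C_F)^2$.

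For the fermions, let $\hat\gamma^{(5)}$ be the single-representation coefficient of [1, 2] for the mass, or of [4] for the Landau-gauge field, after the replacements

$$C_F\to C_r,\qquad n_fT_F\to S_0,\qquad n_f\tilde d_{FF}\to\sum_in_i\tilde d_{ri},\qquad\tilde d_{FA}\to\tilde d_{rA}.$$

With $\Delta_k=S_k-C_r^kS_0$, the five-loop coefficient is

$$\gamma^{(5)}=\hat\gamma^{(5)}+\sum_{k=1}^{10}m_kO_k+R,\tag{3.3}$$

where the structures $O_k$ and their coefficients are:

| $O_k$ | $m_k$ for $\gamma_m$ | $m_k$ for $\gamma_2$ at $\lambda=0$ |
|---|---|---|
| $C_r\Delta_3$ | $-84-312\zeta_3-5880\zeta_5+6720\zeta_7$ | $69$ |
| $C_r^2\Delta_2$ | $\frac{521}6+296\zeta_3-480\zeta_5$ | $-\frac{593}6-296\zeta_3+480\zeta_5$ |
| $C_r^3\Delta_1$ | $-\frac{5389}2+3720\zeta_3$ | $-\frac{343}2+24\zeta_3$ |
| $C_rS_0\Delta_2$ | $-\frac{5585}{27}-\frac{3712}9\zeta_3-640\zeta_3^2+576\zeta_4+\frac{8000}3\zeta_5-1600\zeta_6$ | $-\frac{724}9-\frac{656}3\zeta_3+320\zeta_5$ |
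| $C_r(S_1^2-C_r^2S_0^2)$ | $\frac{2411}2-2960\zeta_3+1536\zeta_3^2+216\zeta_4$ | $182-192\zeta_3$ |
| $C_r^2S_0\Delta_1$ | $-\frac{287}{27}-\frac{416}3\zeta_3+96\zeta_4$ | $-\frac{8137}{27}+\frac{1184}3\zeta_3-96\zeta_4$ |
| $C_rS_0^2\Delta_1$ | $\frac{29530}{243}+\frac{928}9\zeta_3-320\zeta_4+\frac{512}3\zeta_5$ | $-\frac{124}{81}+\frac{320}3\zeta_3-64\zeta_4$ |
| $C_AC_r\Delta_2$ | $\frac{20213}{54}+\frac{41963}9\zeta_3+1760\zeta_3^2-1584\zeta_4-\frac{16180}3\zeta_5+4400\zeta_6-6720\zeta_7$ | $-\frac{29}{18}+\frac{2248}3\zeta_3-1120\zeta_5$ |
| $C_AC_rS_0\Delta_1$ | $\frac{193985}{243}-\frac{1652}9\zeta_3-2240\zeta_3^2+2312\zeta_4-2272\zeta_5+800\zeta_6$ | $\frac{73999}{81}-\frac{2672}3\zeta_3+400\zeta_4-160\zeta_5$ |
| $C_rS_d-S_0\sum_in_i\tilde d_{ri}$ | $-\frac{1712}3+\frac{1744}3\zeta_3+512\zeta_3^2+192\zeta_4-960\zeta_5$ | $-\frac{352}3+256\zeta_3$ |

The remainder is

$$R=u_1C_AC_r^2\Delta_1+u_2C_A^2C_r\Delta_1+u_3\sum_in_i\tilde d_{ri}(C_i-C_r)+u_4\Big(C_r\sum_in_id_{iA}-S_0\tilde d_{rA}\Big).\tag{3.4}$$

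**The four numbers $u_1,\dots,u_4$, one set for the mass and one for the field, are not determined here.** The first requires $l_2(0)$, and the others involve fermion loops with four or more gluon legs. Since $R$ is linear in the $n_i$, eq. (3.3) is complete for all terms with two or more closed fermion loops.

The Landau-gauge fermion-gluon vertex follows from $\gamma_1=\gamma_2-\gamma_c$. The renormalization constants are recovered from the anomalous dimensions as in [7], which requires $\beta$ and $\gamma_3$ only through four loops.

We have made two kinds of checks. First, no fermionic coefficient containing $S_1$ was used in the matching, so (2.9) predicts these terms at four loops:

| | $\gamma_m^{(4)}$ | $\gamma_2^{(4)}$ at $\lambda=0$ |
|---|---|---|
| $C_r^2S_1$ | $-38+48\zeta_3$ | $62-48\zeta_3$ |
| $C_AC_rS_1$ | $-\frac{13106}{27}+592\zeta_3-264\zeta_4+240\zeta_5$ | $-\frac{363}2+112\zeta_3$ |

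All four agree with the direct calculation [7], where we convert the last to Landau gauge using [2]. The $C_AC_rS_1$ term of the mass includes the contribution $2+12\zeta_3$ from (2.8) and (2.12). It therefore tests the sign, normalization and value of $l_1(0)$.

Second, subtracting our coefficients from the single-representation sums gives the five-loop coefficients of $C_r^4S_0$, $C_r^3S_0^2$ and $C_AC_r^2S_0^2$. Their $\zeta_4$ parts are $-672$, $416$ and $-448$ for the mass, and $-800$, $-32$ and $-224$ for the field. The same six values follow from lower orders if $h_n$ and $j_n$ contain $\zeta_4$ only through $\zeta_3+\frac32\varepsilon\zeta_4$, the combination known from massless propagators [21].

## 4 Conclusions

For any reducible fermion representation we have obtained the five-loop anomalous dimensions of the ghost field and the ghost-gluon vertex in every linear covariant gauge. By (2.1) they also fix $\gamma_3+\beta/a$; the five-loop $\beta$-function itself is not treated here. The anomalous dimension of the fermion mass, and those of the fermion field and vertex in Landau gauge, are determined at five loops up to the remainder (3.4), which contains a single closed fermion loop.
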